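\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CR}{\mathbb{CR}}
\newcommand{\Fs}{\mathbb{F}_{\sigma}}
\newcommand{\fin}{[\omega]^{<\omega}}

\begin{document}

\title{A short proof of the consistency of $\omega_{1}=\mathfrak{u}<\mathfrak{a}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guzm\'{a}n and Kalajdzievski showed that for each \textsf{MAD} family there is a proper forcing that destroys it and preserves all $P$-points, and deduced the consistency of $\omega_{1}=\mathfrak{u}<\mathfrak{a}$. We give a short proof of their theorem by forcing with the crowded subsets of a countable space. The proof needs one fusion and two applications of compactness. It uses no games, no auxiliary Cohen reals and no theory of Canjar filters.
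\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{Keywords:} \textsf{MAD} families, $P$-points, ultrafilter number, almost disjointness number, crowded sets. \textit{AMS classification:} 03E17, 03E35, 03E05.}}

\section{Introduction}

Ultrafilters and \textsf{MAD} families are two of the basic maximal objects on $\omega$, and it is natural to compare how many sets are needed to describe them. The least cardinality of a family generating a nonprincipal ultrafilter is the \emph{ultrafilter number} $\mathfrak{u}$, and the least cardinality of a \textsf{MAD} family is the \emph{almost disjointness number} $\mathfrak{a}$. The Cohen model satisfies $\mathfrak{a}<\mathfrak{u}$. The first model of the opposite inequality was found by Shelah \cite{ShTemplates}, who started from a measurable cardinal and made both invariants larger than it. Shelah asked if the large cardinal can be avoided \cite{Sh666}, and Brendle asked if $\mathfrak{u}$ can be $\omega_{1}$ \cite{BrMad}. Both questions were answered in \cite{GK} by the following result:

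\begin{theorem}[Guzm\'{a}n, Kalajdzievski]\label{main}
If $\cA$ is a \textsf{MAD} family, then some proper forcing destroys $\cA$ and preserves every $P$-point of the ground model. The statement $\omega_{1}=\mathfrak{u}<\mathfrak{a}=\omega_{2}$ is consistent relative to \textsf{ZFC}.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{main}. Apart from the basic theory of proper forcing, we quote only two standard theorems on countable support iterations, and these are used only to pass from the first assertion to the second.

The method behind the theorem comes from the models of $\mathfrak{b}<\mathfrak{a}$ of Shelah \cite{Sh84} and Brendle \cite{BrMob}. Brendle and Raghavan \cite{BR} showed that Shelah's forcing splits into two steps. The first adds an ultrafilter by $F_{\sigma}$ approximations, as in Laflamme's work \cite{Laf}, and the second diagonalizes it with Mathias forcing. Guzm\'{a}n and Kalajdzievski replaced the second step by a forcing $\mathbb{PT}(\cF)$ of Miller trees. To preserve a $P$-point $\cW$, they build a tree and a member of $\cW$ simultaneously, along a run of a game that combines a fusion game with the $P$-point game. This rests on the Galvin--Shelah characterization of $P$-points and on the game characterization of Canjar filters from \cite{CRZ}. They then analyze the generic ultrafilter twice, according to whether or not $\cA$ is contained in an $F_{\sigma}$ ideal. The second case calls for one more game, whose determinacy is applied in an extension by $\omega_{1}$ Cohen reals.

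We keep their two step plan, and our second step is a variant of $\mathbb{PT}(\cF)$. The proof becomes short for three reasons.

\begin{enumerate}
\item Our conditions are arbitrary crowded subsets of a countable space, so no tree structure has to be maintained. Below a suitable condition $q$, a name for a subset of $\omega$ is described by ground model sets $B_{s}$ for $s\in q$. The condition that witnesses the preservation of $\cW$ can then be written down at once: it is $\{s\in q\mid W\subseteq B_{s}\}$ for a suitable $W\in\cW$.

\item In consequence, we never have to consider strategies. All we need from the generic ultrafilter is a covering property, which concerns one fixed double sequence of open sets at a time.

\item To verify this property, we first put the sets missed by the covers into the $F_{\sigma}$ ideal at hand. After that, there is no need to look for special members of $\cA$, since any members outside the ideal will do. Almost disjointness is used only in the few lines of Lemma \ref{ad}, and one argument works for all $\cA$.
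\end{enumerate}

Several ingredients have earlier sources. Forcing with crowded sets is modelled on Miller's rational perfect set forcing \cite{Miller}. Proposition \ref{preservation} adapts his proof that this forcing preserves $P$-points, in the topological form given by Kunen, Medini and Zdomskyy \cite[Lemma 7]{KMZ}. A related preservation criterion for $\mathbb{PT}(\cF)$, due to Chodounsk\'{y}, Guzm\'{a}n and Verner, is announced in the last section of \cite{GK}. The preservation of $P$-points by $\mathbb{PT}(\cF)$ was studied further by Br\"{a}uninger and Mildenberger \cite{BM}. The compactness argument in Proposition \ref{generic} descends from Canjar \cite{Canjar} and from \cite{GHM,GK}, and the use of infinitely many members of $\cA$ to keep an ideal compatible with $\cA$ is also found in \cite{BrMob,GHM,GK}. Zdomskyy \cite{Zd} had already removed the ranks, games and Cohen reals from Brendle's proof of the consistency of $\mathfrak{b}<\mathfrak{a}$, and item 3 above is in the spirit of his simplification. His model is a finite support iteration, so it does not preserve ultrafilters.

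We also mention that Roitman's problem, which is listed as open in \cite{GK}, is answered in a recent preprint of Pelayo-G\'{o}mez \cite{PG}: if $\mathfrak{d}=\omega_{1}$, then $\mathfrak{a}=\omega_{1}$. This result will not be used here.

\section{Notation and preliminaries}

Filters and ideals are on $\omega$ and are proper. Filters contain the cofinite sets and ideals contain the finite sets. We write $X\subseteq^{\ast}Y$ if $X\setminus Y$ is finite. A \emph{pseudointersection} of a family is an infinite set $X$ such that $X\subseteq^{\ast}Y$ for each $Y$ in the family. An ultrafilter $\cW$ is a \emph{$P$-point} if each of its countable subfamilies has a pseudointersection in $\cW$. By an \emph{\textsf{AD} family} we mean an infinite family of infinite subsets of $\omega$ with pairwise finite intersections, and a \emph{\textsf{MAD} family} is a maximal one. For the splitting number $\mathfrak{s}$ and the other cardinal invariants, see \cite{Blass}.

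A forcing \emph{destroys} a \textsf{MAD} family if it forces that the family is not maximal, and it \emph{diagonalizes} a filter if it adds a pseudointersection of it. It \emph{preserves} an ultrafilter $\cW$ if it forces that each subset of $\omega$ contains, or is disjoint from, a member of $\cW$. If a proper forcing preserves a $P$-point $\cW$, then $\cW$ generates a $P$-point in the extension, because each countable subset of $\cW$ is covered by one from the ground model.

We give $\wp(\omega)$ the compact topology of $2^{\omega}$. For $\cK\subseteq\wp(\omega)$, let $\langle\cK\rangle$ be the family of sets covered by finitely many members of $\cK\cup\fin$. It is an ideal unless it contains $\omega$. If $\cK$ is $F_{\sigma}$, then so is $\langle\cK\rangle$, because the maps $(X_{0},\dots,X_{k},Y)\mapsto(X_{0}\cup\dots\cup X_{k})\cap Y$ are continuous and so preserve $\sigma$-compactness.

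A topological space is \emph{crowded} if it is nonempty and has no isolated points. Every nonempty open subset of a crowded space is crowded. We will need one more well known fact:

\begin{lemma}\label{partition}
If a crowded $T_{1}$ space is the union of $Q_{0}$ and $Q_{1}$, then one of these two sets has a crowded subset.
\end{lemma}

\begin{proof}
If the interior of $Q_{0}$ is nonempty, it is crowded. Otherwise $Q_{1}$ is dense. In that case, if $O$ is an open neighborhood of $z\in Q_{1}$, then the nonempty open set $O\setminus\{z\}$ meets $Q_{1}$. So $Q_{1}$ is crowded.
\end{proof}

The following are the two iteration theorems mentioned in the introduction.

\begin{proposition}[Shelah, see {\cite[Chapter III]{ShProper}} or \cite{Abraham}]\label{iteration}
Assume \textsf{CH}. Let $\langle\mathbb{P}_{\alpha},\dot{\mathbb{Q}}_{\alpha}\mid\alpha<\omega_{2}\rangle$ be a countable support iteration in which each $\dot{\mathbb{Q}}_{\alpha}$ is forced to be proper and of size at most $\mathfrak{c}$.
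\begin{enumerate}
\item For $\alpha<\omega_{2}$, the forcing $\mathbb{P}_{\alpha}$ is proper, has a dense subset of size at most $\omega_{1}$ and forces \textsf{CH}.
\item $\mathbb{P}_{\omega_{2}}$ is proper, has the $\omega_{2}$-chain condition and forces $\mathfrak{c}\leq\omega_{2}$.
\item Each set of at most $\omega_{1}$ reals in the final extension belongs to an intermediate extension.
\end{enumerate}
\end{proposition}

\begin{proposition}[Blass, Shelah \cite{BS}, see also {\cite[Section 6.2]{BJ}}]\label{limit}
Let $\cW$ be a $P$-point and let $\langle\mathbb{P}_{\alpha},\dot{\mathbb{Q}}_{\alpha}\mid\alpha<\delta\rangle$ be a countable support iteration of proper forcings of limit length. If $\mathbb{P}_{\alpha}$ preserves $\cW$ for all $\alpha<\delta$, then so does $\mathbb{P}_{\delta}$.
\end{proposition}

\section{Crowded set forcing based on a filter}

Fix a filter $\cF$ for this section and the next. For $s,t\in\fin$, we write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. Given $X\subseteq\omega$, let
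\[
[s,X]=\{t\in\fin\mid s\sqsubseteq t\subseteq s\cup X\}\qquad\text{and}\qquad[s]=[s,\omega].
\]
If $t\in[s,X]$, then $[t,X]\subseteq[s,X]$. Hence there is a topology on $\fin$ in which the sets $[s,F]$ with $F\in\cF$ form a base of open neighborhoods of $s$. These sets correspond to the conditions of Mathias forcing, and topologies of this kind go back at least to \cite{Louveau}. The space is crowded because the members of $\cF$ are infinite, and it is $T_{1}$ because $\cF$ contains the cofinite sets.

\begin{definition}
$\CR(\cF)$ is the set of crowded subsets of this space, ordered by inclusion. That is, a condition is a nonempty $p\subseteq\fin$ such that for all $s\in p$ and $F\in\cF$ there is $t\in p\cap[s,F]$ with $t\neq s$.
\end{definition}

For example, the splitting nodes of a tree in the forcing $\mathbb{PT}(\cF)$ of \cite{GK} form a condition. If $p$ is a condition, $s\in p$ and $F\in\cF$, then $p\cap[s,F]$ and $(p\cap[s,F])\setminus\{s\}$ are nonempty and open in $p$, so they are conditions. We call $s$ the \emph{stem} of $p$ if $s\in p\subseteq[s]$. The conditions that have a stem are dense.

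The \emph{height} $h_{q}(s)$ of $s\in q$ is the number of proper initial segments of $s$ that belong to $q$. A condition has no $\sqsubseteq$-maximal elements, so $h_{q}$ is unbounded on every condition $r\leq q$.

\begin{lemma}\label{diagonal}
The forcing $\CR(\cF)$ adds a pseudointersection of $\cF$.
\end{lemma}

\begin{proof}
Let $\dot{x}$ name the union of all $t$ such that $[t]$ is in the generic filter. Let $p$ be a condition, $s\in p$ and $F\in\cF$. If $[t]$ is compatible with $p\cap[s,F]$, then $t\subseteq s\cup F$. Hence $p\cap[s,F]$ forces $s\subseteq\dot{x}\subseteq s\cup F$. Since $s\in p$ can be taken of arbitrarily large size, the lemma follows by density.
\end{proof}

The next lemma is the only fusion in the paper.

\begin{lemma}\label{fusion}
Let $p\in\CR(\cF)$ and let $D_{n}\subseteq\CR(\cF)$ be open dense for $n\in\omega$. Let $M$ be a countable elementary submodel of a large $H(\theta)$ that has $\cF$, $p$ and each $D_{n}$ as elements. There is $q\leq p$ such that whenever $s\in q$ and $h_{q}(s)=n$, the condition $q\cap[s]$ extends a member of $D_{n}\cap M$.
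\end{lemma}

\begin{proof}
We define sets $L_{n}\subseteq\fin$ and, for $s\in L_{n}$, conditions $p^{s}\in D_{n}\cap M$ with stem $s$. To start, take an extension of $p$ in $D_{0}\cap M$ that has a stem $s$, call it $p^{s}$, and let $L_{0}=\{s\}$.

Given $s\in L_{n}$, let $T_{s}$ be the set of all $t\neq s$ such that some extension of $p^{s}$ in $D_{n+1}$ has stem $t$. Let $S_{s}$ be the set of $\sqsubseteq$-minimal elements of $T_{s}$. For $t\in S_{s}$, use elementarity to choose $p^{t}\leq p^{s}$ in $D_{n+1}\cap M$ with stem $t$. Put $L_{n+1}=\bigcup_{s\in L_{n}}S_{s}$, and finally $q=\bigcup_{n\in\omega}L_{n}$.

Let $s\in L_{n}$ and $F\in\cF$. The condition $(p^{s}\cap[s,F])\setminus\{s\}$ has an extension in $D_{n+1}$ with a stem, so there is $t\in T_{s}\cap[s,F]$. The initial segment of $t$ that lies in $S_{s}$ is also in $[s,F]$. Thus $q$ is crowded.

By induction, the elements of each $L_{n}$ are pairwise $\sqsubseteq$-incomparable. Therefore $(q,\sqsubseteq)$ is a tree with levels $L_{n}$, in which $S_{s}$ is the set of immediate successors of $s$. It follows that $t\in p^{t}\subseteq p^{s}\subseteq p$ whenever $s\sqsubseteq t$ are in $q$. So $q\leq p$, and $q\cap[s]\subseteq p^{s}$ for all $s\in q$.
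\end{proof}

\begin{proposition}\label{proper}
The forcing $\CR(\cF)$ is proper.
\end{proposition}

\begin{proof}
Given a countable elementary submodel $M$ with $\cF,p\in M$, apply Lemma \ref{fusion} to an enumeration of the open dense sets in $M$. Let $r\leq q$ and $n\in\omega$. Pick $t\in r$ with $h_{q}(t)\geq n$, and let $s\sqsubseteq t$ be the element of $q$ of height $n$. Then $r\cap[t]\subseteq q\cap[s]$, so $r$ is compatible with a member of $D_{n}\cap M$. Hence $q$ is $M$-generic.
\end{proof}

We now describe a name for a set by a family of ground model sets.

\begin{lemma}\label{reading}
Let $p\in\CR(\cF)$ and let $\dot{B}$ be a name for a subset of $\omega$. There are $q\leq p$ and sets $B_{s}\subseteq\omega$ for $s\in q$ with the following properties:
\begin{enumerate}
\item[(a)] For all $s\in q$, $F\in\cF$ and $n\in\omega$, there is $t\in q\cap[s,F]$ with $t\neq s$ and $B_{t}\cap n=B_{s}\cap n$.
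\item[(b)] Every $r\leq q$ forces $\bigcap_{s\in r}B_{s}\subseteq\dot{B}\subseteq\bigcup_{s\in r}B_{s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_{n}$ be the set of conditions that decide $\dot{B}\cap n$. Take $q$ from Lemma \ref{fusion} and write $h=h_{q}$. For $s\in q$, let $b_{s}$ be the value that $q\cap[s]$ forces for $\dot{B}\cap h(s)$. If $s\sqsubseteq t$ are in $q$, then $b_{t}\cap h(s)=b_{s}$.

Fix $s\in q$. The sets
\[
\{b_{t}\mid t\in q\cap[s,F]\text{ and }h(t)>h(s)+n\}\qquad(F\in\cF,\ n\in\omega)
\]
are nonempty and form a downward directed family. By the compactness of $\wp(\omega)$, some point $B_{s}$ lies in the closure of each of them. Note that $B_{s}\cap h(s)=b_{s}$.

For (a), the choice of $B_{s}$ gives $t\in q\cap[s,F]$ with $h(t)>h(s)+n$ and $b_{t}\cap n=B_{s}\cap n$. Then $t\neq s$ and $B_{t}\cap n=b_{t}\cap n$. For (b), let $n\in\omega$ and $r'\leq r$. Pick $t\in r'$ with $h(t)>n$. Then $t\in r$, and $r'\cap[t]$ forces that $n\in\dot{B}$ if and only if $n\in B_{t}$. So (b) follows by density.
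\end{proof}

\section{Preserving a $P$-point}

The forcing $\CR(\cF)$ cannot preserve an ultrafilter that extends $\cF$, so some hypothesis is needed. Ours is a version of the Menger covering property, whose relevance to forcing with filters was discovered in \cite{CRZ}. It is modelled on the $\mathcal{B}$-Canjar property of \cite{GHM,GK}, where the role of $\mathcal{B}$ is played by the functions $n\mapsto\min(W\setminus n)$ for $W\in\cW$.

\begin{definition}\label{menger}
A \emph{covering matrix} for $\cF$ is a family $\langle\cO_{n,m}\mid n,m\in\omega\rangle$ of open subsets of $\wp(\omega)$, increasing in $m$, such that $\cF\subseteq\bigcup_{m\in\omega}\cO_{n,m}$ for each $n$.

Given an ultrafilter $\cW$, we call $\cF$ a \emph{$\cW$-Menger} filter if for each covering matrix for $\cF$ there is $W\in\cW$ with the following property: for every $F\in\cF$, there are arbitrarily large $n$ and $m>n$ such that $F\in\cO_{n,m}$ and $W\cap[n,m)=\emptyset$.
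\end{definition}

\begin{proposition}\label{preservation}
Let $\cW$ be a $P$-point. If $\cF$ is $\cW$-Menger, then $\CR(\cF)$ preserves $\cW$.
\end{proposition}

\begin{proof}
Given a condition $p$ and a name $\dot{B}$ for a subset of $\omega$, take $q$ and $\langle B_{s}\mid s\in q\rangle$ from Lemma \ref{reading}. Property (a) says exactly that $\{(s,B_{s})\mid s\in q\}$ is a crowded subspace of $\fin\times\wp(\omega)$. By Lemma \ref{partition} we can shrink $q$, keeping (a) and (b), so that either all or none of the sets $B_{s}$ are in $\cW$. Both properties survive if $\dot{B}$ and all the $B_{s}$ are replaced by their complements. So we may assume that $B_{s}\in\cW$ for all $s\in q$, and it is enough to find $r\leq q$ and $W\in\cW$ such that $r$ forces $W\subseteq\dot{B}$.

Fix $s_{0}\in q$. As $\cW$ is a $P$-point, there is $Y\in\cW$ such that $Y\subseteq B_{s_{0}}$ and $Y\subseteq^{\ast}B_{s}$ for all $s\in q$. Let $\cO_{n,m}$ be the set of all $X\subseteq\omega$ such that for each $s\in q\cap\wp(n)$ there is $t\in q\cap[s,X]$ satisfying
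\begin{equation}\label{witness}
t\neq s,\qquad B_{t}\cap n=B_{s}\cap n\qquad\text{and}\qquad Y\setminus m\subseteq B_{t}.
\end{equation}
Since $q\cap\wp(n)$ is finite, the membership of $X$ in $\cO_{n,m}$ is witnessed by a finite subset of $X$, so $\cO_{n,m}$ is open. These sets increase with $m$, and for each $n$ they cover $\cF$ by (a) and the choice of $Y$. Take $W\in\cW$ for this covering matrix as in Definition \ref{menger}. By shrinking $W$, we may assume that $W\subseteq Y$. Define
\[
r=\{s\in q\mid W\subseteq B_{s}\}.
\]

We check that $r$ is crowded. It contains $s_{0}$. Let $s\in r$ and $F\in\cF$. Choose $n<m$ such that $s\subseteq n$, $F\in\cO_{n,m}$ and $W\cap[n,m)=\emptyset$. Let $t\in q\cap[s,F]$ satisfy (\ref{witness}). Then
\[
W\cap n\subseteq B_{s}\cap n\subseteq B_{t}\qquad\text{and}\qquad W\setminus n\subseteq Y\setminus m\subseteq B_{t},
\]
so $t\in r$. Thus $r$ is a condition, and by (b) it forces $W\subseteq\dot{B}$.
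\end{proof}

\section{A model of $\omega_{1}=\mathfrak{u}<\mathfrak{a}=\mathfrak{s}$}

Fix an \textsf{AD} family $\cA$. It remains to add an ultrafilter that is disjoint from $\cA$ and is $\cW$-Menger for every ultrafilter $\cW$ of the ground model. We use the forcing of \cite{BR,GK}, written with ideals in place of filters.

\begin{definition}
$\Fs(\cA)$ is the set of $F_{\sigma}$ ideals $\cJ$ such that $\omega\notin\langle\cJ\cup\cA\rangle$. Larger ideals are stronger conditions. If $G$ is generic, we put $\cU=\wp(\omega)\setminus\bigcup G$.
\end{definition}

The ideal $\fin$ is a condition, because $\cA$ is infinite. The union of an increasing sequence of conditions is a condition, so $\Fs(\cA)$ is $\sigma$-closed and adds no reals. Given a condition $\cJ$ and $X\subseteq\omega$, extend $\cJ\cup\cA$ to a maximal ideal. Whichever of $X$ and $\omega\setminus X$ belongs to it can be added to $\cJ$, and for $X\in\cA$ this set is $X$. By density, $\cU$ is an ultrafilter disjoint from $\cA$.

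The next lemma says that, in order to remain compatible with $\cA$, an ideal only has to avoid countably many sets.

\begin{lemma}\label{ad}
For each $\cJ\in\Fs(\cA)$ there are sets $E_{i}\in\wp(\omega)\setminus\cJ$, for $i\in\omega$, such that every $F_{\sigma}$ ideal $\cJ'\supseteq\cJ$ that has no $E_{i}$ as an element belongs to $\Fs(\cA)$.
\end{lemma}

\begin{proof}
If $\cA\setminus\cJ$ is infinite, let the $E_{i}$ be distinct members of it. If it is finite, let every $E_{i}$ be $\omega\setminus\bigcup(\cA\setminus\cJ)$, which is not in $\cJ$ because $\cJ$ is a condition.

Suppose that an $F_{\sigma}$ ideal $\cJ'\supseteq\cJ$ is not a condition, say $\omega=J\cup A_{0}\cup\dots\cup A_{k}$ with $J\in\cJ'$ and $A_{0},\dots,A_{k}\in\cA$. In the first case, some $E_{i}$ is different from all the $A_{j}$, and then $E_{i}\subseteq^{\ast}J$. In the second case, $E_{0}$ is covered by $J$ and those $A_{j}$ that are in $\cJ$. Either way, some $E_{i}$ is in $\cJ'$.
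\end{proof}

\begin{proposition}\label{generic}
For every ultrafilter $\cW$ of the ground model, $\Fs(\cA)$ forces that $\dot{\cU}$ is $\cW$-Menger.
\end{proposition}

\begin{proof}
As no reals are added, $\cW$ remains an ultrafilter and every covering matrix of the extension lies in the ground model. So let $\cJ$ force that $\langle\cO_{n,m}\mid n,m\in\omega\rangle$ is a covering matrix for $\dot{\cU}$. We look for $W\in\cW$ and an extension of $\cJ$ forcing that $W$ is as in Definition \ref{menger}.

Let $\cC_{n,m}=\wp(\omega)\setminus\cO_{n,m}$ and $\cC=\bigcup_{n}\bigcap_{m}\cC_{n,m}$. The set $\cC$ is $F_{\sigma}$, and $\cJ$ forces that $\cJ\cup\cC\cup\cA$ is disjoint from the ultrafilter $\dot{\cU}$. Hence $\langle\cJ\cup\cC\rangle$ is a condition, and we may assume that $\cC\subseteq\cJ$. Take the sets $E_{i}$ for $\cJ$ from Lemma \ref{ad}. Write $\cJ$ as the union of an increasing sequence of compact sets $\cK_{n}$, and put $\cK_{n,m}=\cK_{n}\cup\cC_{n,m}$.

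For each $n$ there is $g(n)>n$ such that
\begin{equation}\label{small}
\text{none of }E_{0},\dots,E_{n}\text{ is covered by at most }n+1\text{ members of }\cK_{n,g(n)}.
\end{equation}
Indeed, the sets
\[
\{(X_{0},\dots,X_{n})\in(\cK_{n,m})^{n+1}\mid E_{i}\subseteq X_{0}\cup\dots\cup X_{n}\text{ for some }i\leq n\}
\]
are compact and decrease with $m$. Their intersection is empty, because $\bigcap_{m}\cK_{n,m}\subseteq\cJ$ and no $E_{i}$ is in $\cJ$. So they are empty for all large $m$.

Let $n_{0}=0$ and $n_{k+1}=g(n_{k})$. The ultrafilter $\cW$ contains either the union of the intervals $[n_{k},n_{k+1})$ with $k$ even, or the union of those with $k$ odd. Let $W$ be the one it contains. Then the set $N=\{n\mid W\cap[n,g(n))=\emptyset\}$ is infinite. Define
\[
\cL=\{X\subseteq\omega\mid X\in\cK_{n,g(n)}\text{ for all but finitely many }n\in N\}.
\]
This is an $F_{\sigma}$ set that includes $\cJ$, and in particular $\fin$. Any finitely many members of $\cL$ lie together in $\cK_{n,g(n)}$ for all large $n\in N$, so by (\ref{small}) they cover no $E_{i}$. By Lemma \ref{ad}, $\langle\cL\rangle$ is a condition extending $\cJ$. It forces that each $U\in\dot{\cU}$ is outside $\cL$, and therefore that $U\in\cO_{n,g(n)}$ for infinitely many $n\in N$. Since $W\cap[n,g(n))=\emptyset$ for $n\in N$, the set $W$ is as required.
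\end{proof}

Putting the two steps together gives the first assertion of Theorem \ref{main}:

\begin{theorem}\label{step}
Let $\cA$ be an \textsf{AD} family. The forcing $\Fs(\cA)\ast\CR(\dot{\cU})$ is proper, has a dense subset of size at most $\mathfrak{c}$ and preserves every $P$-point of the ground model. It adds an infinite subset of $\omega$ that is almost disjoint from all members of $\cA$ and is not split by any ground model set.
\end{theorem}

\begin{proof}
The first step is $\sigma$-closed and the second is proper by Proposition \ref{proper}, so the iteration is proper. The first step adds no reals, so the conditions of the form $(\cJ,\check{p})$ are dense, and there are at most $\mathfrak{c}$ of them.

Let $\cW$ be a $P$-point of the ground model. After the first step it is still a $P$-point, and $\cU$ is $\cW$-Menger by Proposition \ref{generic}. So the second step preserves $\cW$ by Proposition \ref{preservation}. Finally, Lemma \ref{diagonal} gives a pseudointersection of $\cU$. It has the stated properties because $\cU$ is an ultrafilter disjoint from $\cA$.
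\end{proof}

The second assertion follows by iterating. The same model also gives the consistency of $\mathfrak{u}<\mathfrak{s}$, which is due to Blass and Shelah \cite{BS}.

\begin{corollary}
If \textsf{ZFC} is consistent, then so is \textsf{ZFC} together with $\omega_{1}=\mathfrak{u}<\mathfrak{a}=\mathfrak{s}=\mathfrak{c}=\omega_{2}$.
\end{corollary}

\begin{proof}
Assume \textsf{GCH}. We define a countable support iteration $\langle\mathbb{P}_{\alpha},\dot{\mathbb{Q}}_{\alpha}\mid\alpha<\omega_{2}\rangle$, where $\dot{\mathbb{Q}}_{\alpha}$ names the dense subset from Theorem \ref{step} for some \textsf{AD} family $\dot{\cA}_{\alpha}$. Proposition \ref{iteration} applies, so cardinals are preserved and $\mathfrak{c}\leq\omega_{2}$ in the extension. For each $\beta<\omega_{2}$ there are, up to equivalence, at most $2^{\omega_{1}}=\omega_{2}$ many $\mathbb{P}_{\beta}$-names for $\omega_{1}$-sequences of reals. By the usual bookkeeping and item 3 of Proposition \ref{iteration}, we can arrange that every \textsf{AD} family of size at most $\omega_{1}$ in the final model is $\cA_{\alpha}$ for some $\alpha$. No such family is maximal, so $\mathfrak{a}=\mathfrak{c}=\omega_{2}$. Likewise, any $\omega_{1}$ subsets of $\omega$ lie in an intermediate model, and the next iterand adds a set that none of them splits. So $\mathfrak{s}=\omega_{2}$.

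By \textsf{CH}, the ground model has a $P$-point $\cW$, and $|\cW|=\omega_{1}$. We show by induction on $\alpha\leq\omega_{2}$ that $\mathbb{P}_{\alpha}$ preserves $\cW$. At successor steps, apply Theorem \ref{step} to the $P$-point generated by $\cW$. At limit steps, apply Proposition \ref{limit}. Hence $\cW$ generates an ultrafilter in the final model, and $\mathfrak{u}=\omega_{1}$ there.
\end{proof}

\section{Open problems}

We end with two questions that we cannot answer. The proof of Theorem \ref{step} applies, in place of $\cA$, to any ideal for which the conclusion of Lemma \ref{ad} holds. Some restriction on the ideal is necessary, as the dual of a $P$-point shows.

\begin{problem}
For which ideals is there a proper forcing that diagonalizes the dual filter and preserves all $P$-points?
\end{problem}

The iteration above has countable supports, so it gives no information about larger values of $\mathfrak{a}$.

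\begin{problem}
Is $\mathfrak{u}=\omega_{1}$ consistent with $\mathfrak{a}\geq\omega_{3}$?
\end{problem}

\end{document}
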